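\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ob}[theorem]{Observation}
\newtheorem*{cct}{Colorful Carath\'eodory Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\ori}{\mathbf{0}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spa}{sp}
\DeclareMathOperator{\First}{First}
\DeclareMathOperator{\Solve}{Solve}

\title{Approximating the Simplicial Depth by Branching on Halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in $\R^d$, the simplicial depth of a point $q$ counts the
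$d$-simplices spanned by them that contain $q$. Afshani, Sheehy and Stein
approximate it within a factor $1+\eps$ in near-linear time for $d\le 3$, and in
$\tO(n^{d/2+1})$ time for larger fixed $d$.

We give a Monte Carlo algorithm with running time $\tO(\eps^{-2}n^{d/4})$ for
every fixed $d\ge4$. In 4D this is near-linear, and so optimal up to
polylogarithmic factors for constant $\eps$. For every $d\ge 4$, our exponent is
also at least $3/4$ below the one that follows from the general edge estimation
algorithm of Dell, Lapinskas and Meeks. Finally, we prove that the exponent has
to grow linearly with the dimension. Even approximating the simplicial depth
within a factor $n^{d/24}$ is W[1]-hard in $d$, and it takes $n^{\Omega(d)}$ time
under the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}
Consider a set $P$ of $n$ points in $\R^d$ and a further point $q$. The
\emph{simplicial depth} $\sigma_P(q)$, introduced by Liu~\cite{Liu}, counts the
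$(d+1)$-element subsets of $P$ whose convex hull contains $q$. Statisticians use
it to measure how central $q$ is in the data. A closely related measure is the
\emph{Tukey depth}, the least number of points of $P$ in a closed halfspace
containing $q$. We study how quickly $\sigma_P(q)$ can be found up to a small
relative error when $P\cup\{q\}$ is in general position.

\paragraph{Previous and Related Results.}
For fixed $d\ge3$, the fastest exact algorithm we know of is due to Pilz, Welzl
and Wettstein~\cite{PWW} and takes $O(n^{d-1})$ time. Afshani, Sheehy and
Stein~\cite{AfSS} compute a $(1+\eps)$-approximation in
time\footnote{The notation $\tO(\cdot)$ suppresses a power of $\log n$. The power
and the leading constant may depend on $d$, but in our bounds they do not depend
on $\eps$.} $\tO(n)$ for $d\le 3$ and $\tO(n^{d/2+1})$ in general. They also show
that exact computation is \#P-complete and W[1]-hard when $d$ is part of the
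input. Their reductions do not address approximation.

We know of no better approximation bound stated for this problem, but one follows
from later work. Dell, Lapinskas and Meeks~\cite[Theorem~1]{DLM} estimate the
number of edges of a uniform hypergraph, using an oracle that tells whether a
vertex set contains an edge. For the hypergraph of simplices containing $q$, the
oracle is a linear program, which can be solved in linear time~\cite{Megiddo}.
Their theorem then gives the running time
\[
  \tO\bigl(\eps^{-2}n^{1+\lfloor d^2/4\rfloor/(d+1)}\bigr).
\]
This exponent is at least $(d+3)/4$, and we regard it as the one to beat. They
also prove that general $(d+1)$-uniform hypergraphs require
$\Omega(n^{\lfloor (d+1)^2/4\rfloor/(d+1)})$ oracle calls. Hence no such general
method reaches the exponent $d/4$, even with a constant-time oracle.

\paragraph{Our Results.}
Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:main}, is a
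$(1+\eps)$-approximation in $\tO(\eps^{-2}n^{d/4})$ time for every fixed $d\ge4$,
with a small extra saving for odd $d$. The table lists the exponents of $n$, where
$\delta>0$ is arbitrarily small.
\begin{center}
\begin{tabular}{l|ccccc}
 & $d=4$ & $d=5$ & $d=6$ & $d=7$ & $d=8$\\ \hline
Afshani, Sheehy and Stein~\cite{AfSS} & $3$ & $7/2$ & $4$ & $9/2$ & $5$\\
\cite{DLM} with linear programming & $9/5$ & $2$ & $16/7$ & $5/2$ & $25/9$\\
Theorem~\ref{thm:main} & $1$ & $6/5+\delta$ & $3/2$ & $12/7+\delta$ & $2$
\end{tabular}
\end{center}
Section~\ref{sec:exact} lists all simplices containing $q$ in
$\tO(n+\sigma_P(q))$ time, where~\cite{AfSS} needs $O(n\sigma_P(q))$.
Section~\ref{sec:complexity} shows that even very coarse approximation is
W[1]-hard and needs $n^{\Omega(d)}$ time under the Exponential Time Hypothesis.
Under that hypothesis, the best exponent is therefore $\Theta(d)$. We do not
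determine the best coefficient of $d$. It is $1/4$ both in our bound and in the
one derived from~\cite{DLM}.

\paragraph{Technical Difficulties.}
Most of the simplices containing $q$ may share a few vertices, and a random sample
is unlikely to catch all of these at once. We therefore list the candidates for
the first few vertices and sample only the rest. The list comes from the usual
branching rule for hitting sets. Every simplex containing $q$ has a vertex in
every halfspace through $q$. So we take a halfspace with few points that avoids
the vertices chosen so far, and we branch on its points.

Two problems arise. First, a branch need not lead to any simplex, so it is not
clear that the tree is small when $\sigma_P(q)$ is. Our main structural result,
Lemma~\ref{lem:tree}, shows that level $j$ has $\tO((\sigma_P(q)/n)^{j/d})$ nodes.
Second, we can afford only polylogarithmic time per node, and we cannot afford to
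write down the last level that we use. We resolve this with halfspace range
reporting, using the fact that only few nodes need to query large subsets of $P$.

\section{Structural Results and Preliminaries}\label{sec:struct}
This section defines the search tree, bounds its size, and collects the range
searching results that we need.

\subsection{Notation}
Until Section~\ref{sec:complexity}, the dimension $d\ge4$ is a constant and we work
on the real RAM. We translate $q$ to the origin $\ori$. By general position, any
$d$ points of $P$ are linearly independent. Let $\Delta$ be the family of
$(d+1)$-subsets $S\subseteq P$ with $\ori\in\conv(S)$, and put
\[
  \sigma=|\Delta|=\sigma_P(\ori),\qquad \mu=(\sigma/n)^{1/d}.
\]
Linear programming detects the case $\sigma=0$ in $O(n)$ time~\cite{Megiddo}, so we
assume $\sigma\ge1$.

A \emph{halfspace} will mean a set $h_u=\{x:\ip ux<0\}$ with $u\ne\ori$. Each
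$S\in\Delta$ has $\ori$ in the interior of its convex hull, and so it meets every
halfspace. Conversely, a subset of $P$ that meets every halfspace contains a member
of $\Delta$, by separation and Carath\'eodory's theorem. For $T\subseteq P$ with
$|T|\le d-1$, define
\[
  \tau(T)=\min\{|h\cap P| : h\text{ is a halfspace with }h\cap T=\emptyset\}.
\]
We have $1\le\tau(T)\le n$, and $T\subseteq T'$ implies $\tau(T)\le\tau(T')$. The
value $\tau(\emptyset)$ is the Tukey depth of $\ori$. \emph{With high probability}
means with probability at least $1-n^{-c}$, for a constant $c$ that we may choose
freely.

\subsection{A Weighted Lower Bound on the Simplicial Depth}
Afshani et al.~\cite[Lemma~2.2]{AfSS} prove $\sigma=\Omega(n\,\tau(\emptyset)^d)$
with a counting technique of B\'ar\'any. We need a weighted form of their bound. It
follows by the same technique from the cone version of B\'ar\'any's
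theorem~\cite{Barany}.

\begin{cct}
If a vector lies in the convex cone generated by each of
$A_1,\dots,A_d\subset\R^d$, then it lies in the convex cone generated by some
$a_1\in A_1,\dots,a_d\in A_d$.
\end{cct}

\begin{lemma}\label{lem:weighted}
Give each $p\in P$ a positive integer weight $w(p)$. Suppose that every halfspace
has total weight at least $m$, for an integer $m\ge1$. Then
\[
  W:=\sum_{S\in\Delta}\ \prod_{p\in S}w(p)\ \ge\ c_d\,n\,m^d,
  \qquad\text{where } c_d=\frac1{d!\,(d+1)^{d+1}}.
\]
In particular, $\sigma\ge c_dn$.
\end{lemma}
\begin{proof}
For a large integer $t$, take $(d+1)\,t\,w(p)$ labeled copies of each point $p$.
Call a set of $d+1$ copies \emph{good} if its convex hull contains $\ori$. A good
set consists of copies of distinct points, so there are exactly $((d+1)t)^{d+1}W$
good sets. Every halfspace contains at least $(d+1)tm$ copies. We can therefore
remove $tm$ disjoint good sets $A_1,\dots,A_{tm}$, one after the other. Each of
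them generates $\R^d$ as a cone.

Choose a copy $x$ and a set $I$ of $d$ indices. The theorem above gives
$a_i\in A_i$, $i\in I$, whose cone contains $-x$. The convex hull of $x$ and the
$a_i$ contains $\ori$. By general position they are copies of $d+1$ distinct
points, so they form a good set. The good set together with $x$ determines $I$, so
each good set arises at most $d+1$ times. There are at least $(d+1)tn$ choices of
$x$, and thus
\[
  ((d+1)t)^{d+1}\,W\ \ge\ tn\binom{tm}{d}.
\]
Divide by $t^{d+1}$ and let $t\to\infty$. The last claim is the case $w\equiv1$,
$m=1$.
\end{proof}

\subsection{Bounding the Search Tree with the Simplicial Depth}
Let $\kappa\ge1$ and $1\le i\le d$. A \emph{$\kappa$-tree of height $i$} has levels
$L_0,\dots,L_i$. The nodes in $L_j$ are sequences of $j$ distinct points of $P$,
which we also treat as sets, and the root is the empty sequence. Each node
$T\in L_j$ with $j<i$ stores a halfspace $h(T)$ such that
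\[
  h(T)\cap T=\emptyset\qquad\text{and}\qquad |h(T)\cap P|\le\kappa\,\tau(T).
\]
Its children are the sequences $(T,p)$ with $p\in h(T)\cap P$.

Every $S\in\Delta$ determines a path from the root to level $i$. From $T$ we move
to $(T,p)$, where $p$ is the first point of $S\cap h(T)$ in the input order. Let
$\pi_j(S)\subseteq S$ be the node of this path in $L_j$. Given a node $T\in L_j$,
we can test whether $\pi_j(S)=T$ in $O(1)$ time by inspecting the halfspaces of
its ancestors.

\begin{lemma}\label{lem:tree}
Every $\kappa$-tree of height $i$ has the following properties.
\begin{enumerate}
\item[(a)] For $j<i$ and $m\ge1$, at most $(\kappa m)^j$ nodes $T\in L_j$ have
$\tau(T)\le m$.
\item[(b)] For $j\le i$, we have $|L_j|=O(\kappa^j\mu^j\log n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\tau(T)\le m$, then every ancestor of $T$ has at most $\kappa m$ children,
because $\tau$ is monotone. This proves (a).

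Part (b) is trivial for the root level. Fix $j<i$ and a power of two $m\le n$, and
let
\[
  F=\{T\in L_j: m\le\tau(T)<2m\}.
\]
We estimate $\Sigma=\sum_{T\in F}\sum_{S\in\Delta}m^{|S\cap T|}$ in two ways.

First fix $T\in F$. Give weight $m$ to the points of $T$ and weight $1$ to all other
points. A halfspace either contains a point of $T$ or contains at least
$\tau(T)\ge m$ points. In both cases its weight is at least $m$.
Lemma~\ref{lem:weighted} shows that $\sum_S m^{|S\cap T|}\ge c_dnm^d$, and so
\[
  \Sigma\ge |F|\,c_d\,n\,m^d.
\]

Now fix $S\in\Delta$. Label a tree edge from $T'$ to $(T',p)$ with $m$ if $p\in S$,
and with $1$ otherwise. Then $m^{|S\cap T|}$ is the product of the labels on the
path to $T$. A proper ancestor of a node of $F$ has at most $2\kappa m$ children,
and at most $d+1$ of them add a point of $S$. The labels on its outgoing edges thus
sum to at most $(2\kappa+d+1)m$. Induction on the level gives
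$\sum_{T\in F}m^{|S\cap T|}\le((2\kappa+d+1)m)^j$, and so
\[
  \Sigma\le\sigma\,\bigl((2\kappa+d+1)m\bigr)^j.
\]

The two estimates yield $|F|=O((\kappa m)^j(\mu/m)^d)$, while (a) yields
$|F|\le(2\kappa m)^j$. Each node of $F$ has at most $2\kappa m$ children. Since
$j+1\le d$, the total number of these children is
\[
  O\bigl((\kappa m)^{j+1}\min\{1,(\mu/m)^d\}\bigr)=O\bigl((\kappa\mu)^{j+1}\bigr).
\]
Summing over the $O(\log n)$ values of $m$ gives the bound on $|L_{j+1}|$.
\end{proof}

\subsection{Halfspace Range Reporting}
We use the following known data structures.

\begin{theorem}\label{thm:report}
A set of $\ell$ points in $\R^D$ can be preprocessed so that the $z$ points on one
side of a query hyperplane are reported within the following bounds.
\begin{enumerate}
\item[(a)] For $D=3$, the preprocessing time is $O(\ell\log\ell)$ and the query time
is $O(\log\ell+z)$~\cite{AC,CT}.
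\item[(b)] For fixed $D\ge4$ and $\delta'>0$, and any
$\ell\le s\le\ell^{\lfloor D/2\rfloor}$, the preprocessing time is
$O(s^{1+\delta'})$ and the query time is
$O(\ell\,s^{-1/\lfloor D/2\rfloor}\log\ell+z)$~\cite{MatRep,AM}.
\end{enumerate}
\end{theorem}

Put $b=\lfloor(d-1)/2\rfloor$ and $\beta=b/(b+1)$. Let $\delta=0$ if $d=4$, and let
$\delta>0$ be an arbitrarily small constant otherwise.

\begin{lemma}\label{lem:report}
Let $A\subseteq P$ have $\ell$ points. Suppose that $Q\le n^{O(1)}$ halfspaces $h$
arrive one at a time, and that the sets $h\cap A$ have total size $Z$. Without
knowing $Q$ in advance, we can report these sets in total expected time
\[
  \tO\bigl(Q+Z+n^\delta\ell+n^\delta(\ell Q)^\beta\bigr),
\]
including all preprocessing.
\end{lemma}
\begin{proof}
At most $d-1$ points have last coordinate $0$, and we test them directly. We scale
every other point by a positive factor so that its last coordinate is $\pm1$. This
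preserves membership in halfspaces and leaves two reporting problems in dimension
$D=d-1$. At most $d-1$ points lie on the boundary of a query, and we discard them.

For $d=4$, apply Theorem~\ref{thm:report}(a). For $d\ge5$ and known $Q$, apply
part~(b) with $\delta'=\delta/b$ and
$s=\min\{\ell^b,\max\{\ell,(\ell Q)^\beta\}\}$. The preprocessing takes
$O(n^\delta s)$ time. If $s=\ell^b$, the queries take $\tO(Q+Z)$ time. Otherwise
$s\ge(\ell Q)^\beta$, so $Q\ell s^{-1/b}\le(\ell Q)^\beta$ and they take
$\tO((\ell Q)^\beta+Z)$ time. For unknown $Q$, we rebuild the structure whenever
the number of queries doubles.
\end{proof}

\section{Approximating the Simplicial Depth in Four and More Dimensions}
\label{sec:main}
Our running times are expressed through $\Gamma=n^\gamma+n^{\gamma'+\delta}$, where
\[
  \gamma=\frac{\lfloor d^2/4\rfloor}{d},\qquad
  \gamma'=\max\Bigl\{1-\beta+\beta\gamma,\ \frac{\beta\lfloor(d+1)^2/4\rfloor}{d}\Bigr\}.
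\]
Both $\gamma$ and $\gamma'$ are at least $1$, and every integer $j$ satisfies
\begin{equation}\label{eq:exp}
  j(d-j)/d\le\gamma\qquad\text{and}\qquad\beta j(d+1-j)/d\le\gamma'.
\end{equation}
If $d=2r$, then $\beta\lfloor(d+1)^2/4\rfloor=r^2-1<\lfloor d^2/4\rfloor$. If
$d=2r+1$, then $\beta\lfloor(d+1)^2/4\rfloor=r(r+1)=\lfloor d^2/4\rfloor$. This
gives three cases.
\begin{itemize}
\item For $d=4$, we have $\gamma'=\gamma=1$ and $\delta=0$.
\item For even $d\ge6$, we have $\gamma'<\gamma=d/4$.
\item For odd $d\ge 5$, we have $\gamma'=\gamma=d/4-1/(4d)$.
\end{itemize}
In each case $\Gamma=O(n^{d/4})$ once $\delta$ is small enough.

The algorithm tries decreasing guesses for $\sigma$. A \emph{guess} is a pair
$(i,g)$ in which $1\le i\le d$ and $g\in[1,n]$ is a power of two. Its \emph{value}
is $G=g\,n^{d+1-i}$. The guess is \emph{safe} if $\sigma\le4G$, and in that case
\begin{equation}\label{eq:safe}
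  \mu^d\le4g\,n^{d-i}\le4n^{d-j}\qquad\text{for all }j<i.
\end{equation}
For a given guess, we build a tree of height $i$ except for its last level. We then
sample the last level at rate $1/g$. The two steps are described by the next two
lemmas, which are proved in Sections~\ref{sec:build} and~\ref{sec:estimate}.

\begin{lemma}\label{lem:build}
There is a $\kappa=O(\log n)$ for which the following holds with high probability
over an initial random choice. Given a safe guess $(i,g)$, we can construct the
levels $L_0,\dots,L_{i-1}$ of a $\kappa$-tree of height $i$, together with their
halfspaces, in $\tO(\Gamma)$ expected time.
\end{lemma}

\begin{lemma}\label{lem:estimate}
Given a safe guess of value $G$ and the output of Lemma~\ref{lem:build}, we can draw
a random variable $X$ with $\E[X]=\sigma$ and $\Var[X]\le G\sigma$ in $\tO(\Gamma)$
expected time.
\end{lemma}

\paragraph{Approximating $\sigma$.}
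Let $0<\eps<1$ and $\eta=\eps\sqrt{c_d}$, so that $\eta\le1/2$. We go through the
$O(\log n)$ guesses in order of decreasing value. The first value exceeds
$n^{d+1}/2$, the last one is $n$, and consecutive values differ by a factor of at
most two.

For each guess we build the tree. We then let $Y$ be the median of $O(\log n)$
averages, each taken over $\lceil4/\eta^2\rceil$ independent copies of $X$. If the
guess is safe, the inequalities of Chebyshev and Chernoff show that with high
probability
\begin{equation}\label{eq:error}
  |Y-\sigma|\le\eta\sqrt{G\sigma}.
\end{equation}
We return $Y$ if $Y\ge G$ or if this is the last guess. Otherwise we continue.

Suppose that none of the high-probability events fails. The first guess is safe. If
a safe guess has $\sigma\ge2G$, then~\eqref{eq:error} gives $Y\ge\sigma/2\ge G$ and
we stop. So we continue only when $\sigma<2G$, and then the next guess is safe too.

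Now consider the guess at which we stop. If $Y\ge G$, then $\sigma\ge G/4$, because
otherwise \eqref{eq:error} would give $Y<G/2$. If it is the last guess, then $G=n$
and Lemma~\ref{lem:weighted} gives $\sigma\ge c_dG$. In both cases
$G\le\sigma/c_d$, and \eqref{eq:error} becomes $|Y-\sigma|\le\eps\sigma$.

The expected time spent before any failure is $\tO(\eps^{-2}\Gamma)$. We abort the
run after ten times this bound, returning $0$. By Markov's inequality, a run still
succeeds with probability at least $3/4$. The median of $O(\log n)$ independent runs
is then correct with high probability. This proves our main result.

\begin{theorem}\label{thm:main}
Fix $d\ge4$. Let $P\subset\R^d$ be a set of $n$ points and let $q\in\R^d$, with
$P\cup\{q\}$ in general position. For every $0<\eps<1$, a Monte Carlo algorithm
computes in time
\[
  \tO\bigl(\eps^{-2}n^{d/4}\bigr)
\]
a number $Y$ such that $|Y-\sigma_P(q)|\le\eps\,\sigma_P(q)$ with high probability.
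For odd $d$, the time can be reduced to $O(\eps^{-2}n^{d/4-1/(4d)+\delta})$ for any
fixed $\delta>0$.
\end{theorem}

\section{Proof of Lemma~\ref{lem:build}}\label{sec:build}
We choose $h(T)$ to avoid $T$ and as long a prefix of a random permutation as
possible. Random samples and permutations were used to estimate depth
in~\cite{AH,KS}. To find the halfspace, we run Seidel's linear programming
algorithm~\cite{Seidel} on top of range reporting. Solving linear programs through
range queries goes back to~\cite{MatLP,Chan}. We give the details because we must
track how long the queried prefixes are.

\paragraph{Choosing the halfspaces.}
Draw $\Theta(\log n)$ independent random permutations of $P$. For one of them, say
$x_1,\dots,x_n$, let $f(T)$ be the largest $l$ such that some halfspace avoids
$T\cup\{x_1,\dots,x_l\}$. Since $\sigma\ge1$, we have $0\le f(T)<n$. For a large
constant $C$, the following statements hold with high probability.
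\begin{enumerate}
\item[(i)] In each permutation, a halfspace that avoids $x_1,\dots,x_l$ contains at
most $Cn\log n/(l+1)$ points of $P$. It also contains at most $C\log n$ of the first
$\min\{2l,n\}$ points.
\item[(ii)] For each $T\subseteq P$ with $|T|\le d-1$, some permutation has
$f(T)+1>n/(2\tau(T))$.
\end{enumerate}
To see (i), note that a fixed set of $z$ points avoids the first $l$ positions with
probability at most $e^{-lz/n}$. Conditioned on having $z'$ points in the first
$\min\{2l,n\}$ positions, it avoids the first $l$ with probability at most
$2^{-z'}$. Now take a union bound over $l$, the permutations, and the $O(n^d)$ sets
$h\cap P$. To see (ii), fix a halfspace that attains $\tau(T)$. In each permutation,
it avoids the first $\lfloor n/(2\tau(T))\rfloor$ points with probability at least
$1/2$. Take a union bound over $T$.

We let $h(T)$ be a halfspace that attains $f(T)$ in the permutation where $f(T)$ is
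largest. By (i) and (ii), it contains at most $\kappa\tau(T)$ points for
$\kappa=2C\log n$. So we obtain a $\kappa$-tree.

\paragraph{Finding the first point of a halfspace.}
Fix a permutation. For $u\neq\ori$, let $\First(u)$ be the least $l$ with
$x_l\in h_u$. To compute it, we report the points of $h_u$ in the prefixes of length
$1,2,4,\dots,n$ until the answer is nonempty. By (i), only $O(\log n)$ points are
reported. If $h_u$ avoids $T$, then it contains at least $\tau(T)$ points, and (i)
gives $\First(u)\le Cn\log n/\tau(T)$. In that case every queried prefix has length
\begin{equation}\label{eq:prefix}
  \ell\le 2Cn\log n/\tau(T).
\end{equation}

\paragraph{Computing $f(T)$.}
Let $K$ be a possibly empty polytope with $O(1)$ constraints, contained in a facet
of the cube $[-1,1]^d$. Define
\[
  K_l=\{u\in K:\ip u{x_s}\ge0\text{ for all }s\le l\}.
\]
Let $v_l(K)$ be the lexicographically smallest point of $K_l$. If $K_l$ is empty,
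let $v_l(K)=\infty$, which we regard as larger than every point. The procedure
$\Solve(K,l)$ computes $v_l(K)$ as follows.
\begin{enumerate}
\item Set $u=v_0(K)$.
\item While $u\ne\infty$ and $s:=\First(u)$ is at most $l$, set
$u=\Solve(K\cap x_s^\perp,\,s-1)$.
\item Return $u$.
\end{enumerate}
In each recursive call $u\in K\setminus x_s^\perp$, so the dimension of the polytope
drops. The recursion depth is therefore at most $d$.

For correctness, assume inductively that $u=v_{s-1}(K)$ at the start of an
iteration. For any $u'\in K_s$, the segment from $u$ to $u'$ meets $x_s^\perp$ in a
point of $K_{s}$ that is lexicographically at most $u'$. Hence
$v_s(K)=v_{s-1}(K\cap x_s^\perp)$, and this is the new value of $u$. It remains
optimal until its first violated constraint, which maintains the assumption. We also
see that the iterations correspond to the indices $s\le l$ with
$v_s(K)\ne v_{s-1}(K)$.

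For each of the $2d$ facets $\Phi$ of the cube, we call $\Solve(K,n)$ with
\[
  K=\{u\in\Phi:\ip up\ge0\text{ for all }p\in T\}.
\]
If $K$ is nonempty, the last finite value of $u$ in the outermost loop maximizes
$\First$ over $K$. Every halfspace equals $h_u$ for some $u$ on the boundary of the
cube. So the best of these vectors gives $f(T)$ and a halfspace that attains it.
Moreover, $h_u$ avoids $T$ for every $u$ passed to $\First$, so \eqref{eq:prefix}
applies to all calls.

Next we count the iterations. Fix $K$, and let $I_s$ indicate the event
$v_s(K)\ne v_{s-1}(K)$. Condition on $x_{s+1},\dots,x_n$. This fixes
$I_{s+1},\dots,I_n$, the set $A=\{x_1,\dots,x_s\}$, and $v=v_s(K)$. The convex sets
\[
  \{u\in K: u<_{\mathrm{lex}}v,\ \ip ux\ge0\},\qquad x\in A,
\]
lie in a $(d-1)$-flat and have no common point. By Helly's theorem, some $d$ or
fewer of them have no common point. We can have $I_s=1$ only if $x_s$ defines one of
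these, which has conditional probability at most $d/s$. It follows that
\[
  \E\bigl[2^{I_1+\dots+I_n}\bigr]\le\prod_{s=1}^n(1+d/s)\le(en)^d.
\]
By Markov's inequality, $I_1+\dots+I_n=O(\log n)$ with high probability. Each
polytope in the recursion is defined by $\Phi$, $T$ and at most $d$ further points
of $P$. It thus belongs to a family of $O(n^{2d})$ polytopes that does not depend on
the permutation. By a union bound, with high probability all loops have $O(\log n)$
iterations. Then every node needs only $\tO(1)$ calls to $\First$.

\paragraph{Running time.}
We build the levels one by one. We use a separate instance of
Lemma~\ref{lem:report} for each level, permutation and prefix length, which makes
$\tO(1)$ instances in total. Finding the halfspace of the root takes
$\tO(n^{1+\delta})$ time. Now let $1\le j<i$.

To list $L_j$, we report $h(T)\cap P$ for all $T\in L_{j-1}$. Here $\ell=n$, and
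Lemma~\ref{lem:tree}(b) gives $Q=\tO(\mu^{j-1})$ and $Z=\tO(\mu^j)$.

To find the halfspaces of $L_j$, we query the prefixes. By~\eqref{eq:prefix}, a
prefix of length $\ell$ is queried only by nodes with $\tau(T)=\tO(n/\ell)$. The two
parts of Lemma~\ref{lem:tree} show that it receives $Q=\tO(\min\{n/\ell,\mu\}^j)$
queries. Their total output is $Z=\tO(Q)$.

Recall that $\mu=\Omega(1)$ by Lemma~\ref{lem:weighted}. In both cases,
\eqref{eq:safe} therefore gives
\[
  Q+Z=\tO(\mu^j)=\tO\bigl(n^{j(d-j)/d}\bigr)
  \quad\text{and}\quad
  \ell Q=\tO(n\mu^{j-1})=\tO\bigl(n^{j(d+1-j)/d}\bigr),
\]
where we used $d+(j-1)(d-j)=j(d+1-j)$. By Lemma~\ref{lem:report} and
\eqref{eq:exp}, the total expected time is $\tO(\Gamma)$.\qed

\section{Proof of Lemma~\ref{lem:estimate}}\label{sec:estimate}
As in the estimator of Karp and Luby~\cite{KL}, we count each simplex only at one
canonical place, namely the node $\pi_i(S)$.

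\paragraph{The estimator.}
Give every point of $P$ and every node of $L_{i-1}$ an independent uniform color from
$\{1,\dots,g\}$. Call a leaf $(T,p)\in L_i$ \emph{selected} if $T$ and $p$ have the
same color. Each leaf is selected with probability $1/g$. These events are pairwise
independent, because of two distinct leaves, each involves a color that the other
does not.

Put $r=d+1-i$. For each selected leaf $T'$, draw $r$ independent uniform points of
$P$, and let $S$ consist of $T'$ and these points. We say that $T'$ \emph{succeeds}
if it is selected, $S\in\Delta$, and $\pi_i(S)=T'$. This can be checked in $O(1)$
time. Since $G=gn^r$, a leaf $T'$ succeeds with probability
\[
  \frac{r!}{G}\,\bigl|\{S\in\Delta:\pi_i(S)=T'\}\bigr|.
\]
The number $J$ of successes thus has mean $r!\,\sigma/G$. It is a sum of pairwise
independent indicators, so $\Var[J]\le\E[J]$. Hence $X=GJ/r!$ satisfies
$\E[X]=\sigma$ and $\Var[X]\le G\sigma$.

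\paragraph{Running time.}
Let $Q=|L_{i-1}|$. Lemma~\ref{lem:tree}, \eqref{eq:safe} and \eqref{eq:exp} give
\[
  Q=\tO\bigl((gn^{d-i})^{(i-1)/d}\bigr)=\tO(n^\gamma).
\]
Since $i\le d$, they also show that the expected number of selected leaves is
\[
  |L_i|/g=\tO\bigl((gn^{d-i})^{i/d}/g\bigr)=\tO\bigl(n^{i(d-i)/d}\bigr)=\tO(n^\gamma).
\]
To find the selected leaves, we apply Lemma~\ref{lem:report} once for each color $a$.
The data are the $\ell_a$ points of color $a$, and the queries are the halfspaces of
the $Q_a$ nodes of color $a$. We have $\sum_a\ell_a=n$ and $\sum_aQ_a=Q$, and the
output consists of the selected leaves. It remains to bound
$\sum_a(\ell_aQ_a)^\beta$. Since $\E[\ell_aQ_a]=nQ/g^2$, Jensen's inequality gives
\[
  \E\Bigl[\sum_a(\ell_aQ_a)^\beta\Bigr]\le g\Bigl(\frac{nQ}{g^2}\Bigr)^{\beta}
  =\tO\Bigl(g^{1-2\beta}\,n^\beta\,(gn^{d-i})^{\beta(i-1)/d}\Bigr).
\]
The last expression is a monomial in $g$, so on $[1,n]$ it is largest at an endpoint.
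At $g=1$ it equals $n^{\beta i(d+1-i)/d}$. At $g=n$ it equals
$n^{1-\beta+\beta(i-1)(d+1-i)/d}\le n^{1-\beta+\beta\gamma}$. Both values are at most
$n^{\gamma'}$, so the expected time is $\tO(\Gamma)$.\qed

\section{An Output-Sensitive Exact Algorithm}\label{sec:exact}
The same tree also lists all of $\Delta$. We build a $\kappa$-tree of height $d$ as
in Section~\ref{sec:build}, but we compute $\First$ and the children of a node by
scanning $P$. With high probability this takes $\tO(n)$ time per node. By
Lemma~\ref{lem:tree} and $\mu=\Omega(1)$, there are $\tO(\mu^d)=\tO(\sigma/n)$ nodes.
For each $T\in L_d$ and $p\in P$, we output $S=T\cup\{p\}$ if $S\in\Delta$ and
$\pi_d(S)=T$. Every simplex is output exactly once, which proves the following.

\begin{theorem}
For fixed $d\ge4$ and $P\cup\{q\}$ in general position, the simplices containing $q$
can be listed in $\tO(n+\sigma_P(q))$ time with high probability.
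\end{theorem}

\section{Complexity}\label{sec:complexity}
We now let $d$ vary, take rational coordinates, and count bit operations. An
approximation of $\sigma$ \emph{within a factor $\rho$} is a number in
$[\sigma/\rho,\rho\sigma]$. For a list $V$ of points, let $\spa(V)$ be the smallest
size of a sublist whose convex hull contains the origin, or $\infty$ if there is none.
We first turn a gap in $\spa(V)$ into a gap in the simplicial depth. We then create
such a gap from $k$-SUM. The following standard bound controls the precision.

\begin{ob}\label{ob:sep}
Let $A\subset\Z^D$, where $D\le d$, have coordinates of absolute value at most
$U\ge1$. If $\ori\notin\conv(A)$, then every $x\in\conv(A)$ has
$\|x\|_\infty\ge(dU)^{-(d+1)}$.
\end{ob}
\begin{proof}
The system $\ip ua\ge1$, $a\in A$, is feasible. By Cramer's rule, it has a solution
with $\|u\|_\infty\le D!\,U^D$. Then $1\le\ip ux\le D\cdot D!\,U^D\|x\|_\infty$.
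\end{proof}

\begin{lemma}\label{lem:amplify}
Let $V$ be a list of $N$ points in $\Z^{d-1}$ with coordinates of absolute value at
most $U\ge 1$, and let $t\ge N$ be an integer. In time
$t\cdot\mathrm{poly}(d,\log U,\log t)$ we can construct a set $P\subset\R^d$ of
$n=N+dt$ rational points, with $P\cup\{\ori\}$ in general position, such that the
following hold for all $1\le k\le d$.
\begin{enumerate}
\item[(a)] If $\spa(V)\le k$, then $\sigma_P(\ori)\ge t^{d+1-k}$.
\item[(b)] If $\spa(V)\ge k$, then $\sigma_P(\ori)\le N^kn^{d+1-k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z_1,\dots,z_{d-1}$ be the unit vectors of $\R^{d-1}$, and let
$z_d=-(z_1+\dots+z_{d-1})$. Put $\Lambda=2(dU)^{d+1}$. For each $v\in V$ we create an
\emph{upper point} $(\Lambda v,1)$. For each $j\le d$ we create a \emph{cluster} of
$t$ copies of $(z_j,-1)$.

We reach general position by the usual perturbation along the moment curve. Set
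\[
  \theta=(d\Lambda U)^{-(d+1)},\qquad H=(d+1)!\,(\Lambda U+n^d)^d,\qquad
  \xi=\frac{\theta}{2Hn^d}.
\]
We obtain $P$ by adding $\xi\,(l,l^2,\dots,l^d)$ to the $l$-th point, for
$l=1,\dots,n$. Each point moves by less than $\theta$ in the maximum norm. Regard the
origin as the point with index $l=0$. The orientation determinant of any $d+1$ points
is a polynomial in $\xi$ with integer coefficients of absolute value at most $H$. Its
coefficient of $\xi^d$ is a nonzero Vandermonde determinant. As $\xi<1/(H+1)$, the
lowest nonzero term outweighs the sum of all others. So no determinant vanishes.

For (a), choose a set $T$ of at most $k$ upper points whose convex hull contained
$(\ori,1)$ before the perturbation. The simplex with vertices
$(\ori,1),(z_1,-1),\dots,(z_d,-1)$ has the origin in its interior. Applying
Observation~\ref{ob:sep} to its facets shows that it contains $[-\theta,\theta]^d$.
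So for each $u\neq\ori$ it has a vertex $x$ with $\ip ux\le-\theta\|u\|_1$, and this
vertex stays in $h_u$ when moved by less than $\theta$. Now let $R$ consist of one
point from each cluster. After the perturbation, $T\cup R$ still meets every
halfspace, so it contains a $(d+1)$-set with the origin in its convex hull. This set
includes at least $d+1-k$ of the $d$ points of $R$. It therefore arises from at most
$t^{k-1}$ of the $t^d$ choices of $R$, and (a) follows.

For (b), let $S\subseteq P$ have the origin in its convex hull. By
Observation~\ref{ob:sep}, this was already true before the perturbation. In the
corresponding convex combination, the last coordinate forces the upper points to have
total weight $1/2$. Thus some convex combination of their vectors $v$ has maximum norm
at most $1/\Lambda$. By Observation~\ref{ob:sep} again, these vectors have the origin
in their convex hull. So $S$ includes at least $k$ upper points, and (b) follows.
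\end{proof}

In $k$-SUM, we are given integers $a_j(y)$ in binary, for $1\le j\le k$ and
$1\le y\le m$. We must decide whether $\sum_ja_j(y_j)=0$ for some $y_1,\dots,y_k$.
This problem is W[1]-hard in $k$~\cite{DF,ALW}. Error-correcting codes are an
established way to create gaps in such problems~\cite{ARW,KLM}. We use the fact that
the square of a Reed--Solomon codeword lies in a Reed--Solomon code of twice the
degree.

\begin{lemma}\label{lem:gap}
From a $k$-SUM instance we can construct a list $V$ of $N$ points in $\Z^{6k+1}$,
where $m\le N\le2^{O(k)}m$, with the following property. If the instance has a
solution, then $\spa(V)\le3k$, and otherwise $\spa(V)\ge4k+2$. The time per point is
polynomial in $k$, $\log m$ and the bit length of the integers.
\end{lemma}
\begin{proof}
We introduce variables $\lambda_{j,y}$ for $1\le j\le3k$. The integer $y$ ranges over
$1\le y\le m$ if $j\le k$, and over $|y|\le16^km$ if $j>k$. Write
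$M_r(j)=\sum_y\lambda_{j,y}\,y^r$ for $r=0,1,2$. We impose the following homogeneous
linear equations.
\begin{enumerate}
\item The sequence $M_0$ is constant. This takes $3k-1$ equations.
\item The $k$-th finite differences of $M_1$ vanish, so $M_1$ agrees with a polynomial
of degree at most $k-1$. This takes $2k$ equations.
\item The $(2k-1)$-th finite differences of $M_2$ vanish, so $M_2$ agrees with a
polynomial of degree at most $2k-2$. This takes $k+1$ equations.
\item $\sum_{j\le k}\sum_y\lambda_{j,y}\,a_j(y)=0$.
\end{enumerate}
Let $V$ be the list of columns of this system of $6k+1$ equations. Then $\spa(V)$ is
the smallest support size of a nonzero nonnegative solution.

Suppose that $y_1,\dots,y_k$ solve the instance. Let $\varphi$ be the polynomial of
degree at most $k-1$ with $\varphi(j)=y_j$ for $j\le k$. Newton's formula gives
$\varphi(j)=\sum_{r<k}\binom{j-1}{r}D_r$, where $D_r$ is the $r$-th forward difference
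at $1$. Each $D_r$ is an integer with $|D_r|\le2^rm$. So for $j\le3k$, the value
$\varphi(j)$ is an integer of absolute value at most $16^km$. Setting
$\lambda_{j,\varphi(j)}=1$ and all other variables to $0$ gives a solution with
support size $3k$.

Now suppose that the instance has no solution, and let $\lambda$ be a nonzero
nonnegative solution of the system. Scale it so that $M_0\equiv1$. For each $j$, the
numbers $\lambda_{j,y}$ form a probability distribution with variance
$M_2(j)-M_1(j)^2$. These variances agree with a polynomial in $j$ of degree at most
$2k-2$. If this polynomial were zero, each distribution would be concentrated on one
value, and the last equation would solve the instance. So it has at most $2k-2$ roots,
and at least $k+2$ of the $3k$ distributions use two or more values. The support size
is thus at least $4k+2$.
\end{proof}

We use the Exponential Time Hypothesis (ETH) in its randomized form. By the
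sparsification lemma~\cite{IPZ} and the textbook reduction from 3-SAT, it gives a
constant $c_0>0$ such that no bounded-error algorithm solves Subset Sum on $r$
integers of $O(r)$ bits in $2^{c_0r}\mathrm{poly}(r)$ time.

\begin{theorem}\label{thm:hard}
Approximating $\sigma_P(q)$ within a factor $n^{d/24}$ is W[1]-hard with respect to
$d$, even for inputs in general position. Under ETH, there is a constant $c>0$ such
that for every sufficiently large fixed $d$, no bounded-error algorithm computes such
an approximation in time $n^{cd}\,\mathrm{poly}(B)$, where $B$ is the largest bit
length of a coordinate.
\end{theorem}
\begin{proof}
Let $d\ge8$ and $k=\lfloor(d-2)/6\rfloor$, and take a $k$-SUM instance. By repeating
entries we may assume $m\ge(d+1)^d$. Apply Lemma~\ref{lem:gap}, pad the points with
zeros to dimension $d-1$, and apply Lemma~\ref{lem:amplify} with $t=N^8$. Then
$t\le n\le(d+1)t$. If the instance has a solution, we get
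\[
  \sigma_P(\ori)\ge t^{d+1-3k}\ge n^{d+1-3k}/(d+1)^d\ge n^{d-3k}.
\]
If it has none, we get
\[
  \sigma_P(\ori)\le N^{4k+2}\,n^{d-1-4k}\le n^{d-7k/2-3/4}.
\]
The ratio of the two bounds is $n^{k/2+3/4}$. This exceeds $n^{d/12}$ because
$d\le6k+7$. An approximation within a factor $n^{d/24}$ therefore decides the
instance. Since $n\le2^{O(d)}m^8$, taking $d=6k+2$ gives a parameterized reduction
from $k$-SUM. This proves the first claim.

For the second claim, fix $d$ and take a Subset Sum instance with $r$ integers. Split
the integers into $k$ blocks, list the subset sums of each block, and subtract the
target from the first list. This gives a $k$-SUM instance with $m=O(2^{r/k})$, for
which the reduction has $B=O(r)$. An approximation in time $n^\alpha\mathrm{poly}(B)$,
with $\alpha\ge1$, would solve it in time $2^{8\alpha r/k}\mathrm{poly}(r)$. So ETH
rules out $\alpha=c_0k/8$ as soon as $k\ge8/c_0$. Since $k=\Omega(d)$, the claim
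follows.
\end{proof}

We close with a remark on the coefficient $1/4$. For fixed even $d$, apply
Lemma~\ref{lem:amplify} with $t$ a large constant multiple of $N^2$. A factor-two
approximation in time $n^\alpha$ then distinguishes $\spa(V)\le d/2$ from
$\spa(V)\ge d$ in time about $N^{2\alpha}$. For $\alpha=d/4$, this is the cost of
trying all sublists of size $d/2$. A smaller coefficient would thus beat that
exhaustive search by a constant factor in the exponent. We leave open whether this is
possible.

\begin{thebibliography}{99}\small
\bibitem{ALW} A.~Abboud, K.~Lewi and R.~Williams. Losing weight by gaining edges.
In \emph{Proc.\ ESA}, 2014.
\bibitem{ARW} A.~Abboud, A.~Rubinstein and R.~Williams. Distributed PCP theorems for
hardness of approximation in P. In \emph{Proc.\ FOCS}, 2017.
\bibitem{AC} P.~Afshani and T.~M. Chan. Optimal halfspace range reporting in three
dimensions. In \emph{Proc.\ SODA}, 2009.
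\bibitem{AfSS} P.~Afshani, D.~R. Sheehy and Y.~Stein. Approximating the simplicial
depth. arXiv:1512.04856, 2015.
\bibitem{AM} P.~K. Agarwal and J.~Matou\v sek. Dynamic half-space range reporting and
its applications. \emph{Algorithmica} 13:325--345, 1995.
\bibitem{AH} B.~Aronov and S.~Har-Peled. On approximating the depth and related
problems. \emph{SIAM J. Comput.} 38:899--921, 2008.
\bibitem{Barany} I.~B\'ar\'any. A generalization of Carath\'eodory's theorem.
\emph{Discrete Math.} 40:141--152, 1982.
\bibitem{Chan} T.~M. Chan. Fixed-dimensional linear programming queries made easy.
In \emph{Proc.\ SoCG}, 1996.
\bibitem{CT} T.~M. Chan and K.~Tsakalidis. Optimal deterministic algorithms for 2-d
and 3-d shallow cuttings. \emph{Discrete Comput. Geom.} 56:866--881, 2016.
\bibitem{DLM} H.~Dell, J.~Lapinskas and K.~Meeks. Nearly optimal independence oracle
algorithms for edge estimation in hypergraphs. In \emph{Proc.\ ICALP}, 2024.
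arXiv:2211.03874.
\bibitem{DF} R.~G. Downey and M.~R. Fellows. Fixed-parameter tractability and
completeness II: On completeness for W[1]. \emph{Theoret. Comput. Sci.}
141:109--131, 1995.
\bibitem{IPZ} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly
exponential complexity? \emph{J. Comput. System Sci.} 63:512--530, 2001.
\bibitem{KS} H.~Kaplan and M.~Sharir. Randomized incremental constructions of
three-dimensional convex hulls and planar Voronoi diagrams, and approximate range
counting. In \emph{Proc.\ SODA}, 2006.
\bibitem{KL} R.~M. Karp and M.~Luby. Monte-Carlo algorithms for enumeration and
reliability problems. In \emph{Proc.\ FOCS}, 1983.
\bibitem{KLM} Karthik C.~S., B.~Laekhanukit and P.~Manurangsi. On the parameterized
complexity of approximating dominating set. \emph{J. ACM} 66(5), 2019.
\bibitem{Liu} R.~Y. Liu. On a notion of data depth based on random simplices.
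\emph{Ann. Statist.} 18:405--414, 1990.
\bibitem{MatRep} J.~Matou\v sek. Reporting points in halfspaces.
\emph{Comput. Geom.} 2:169--186, 1992.
\bibitem{MatLP} J.~Matou\v sek. Linear optimization queries.
\emph{J. Algorithms} 14:432--448, 1993.
\bibitem{Megiddo} N.~Megiddo. Linear programming in linear time when the dimension is
fixed. \emph{J. ACM} 31:114--127, 1984.
\bibitem{PWW} A.~Pilz, E.~Welzl and M.~Wettstein. From crossing-free graphs on wheel
sets to embracing simplices and polytopes with few vertices. In \emph{Proc.\ SoCG},
2017. arXiv:1812.01595.
\bibitem{Seidel} R.~Seidel. Small-dimensional linear programming and convex hulls made
easy. \emph{Discrete Comput. Geom.} 6:423--434, 1991.
\end{thebibliography}

\end{document}
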